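\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[top=1.2in,bottom=1.4in,left=1.3in,right=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\eu}{\mathrm{eu}}

\title[Recognizing the Nielsen action]{Recognizing the Nielsen action of a mapping class group by its boundary twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that whenever the mapping class group of a compact surface of genus at least three acts on the line without a global fixed point, exactly one boundary twist acts freely. We use this to answer Farb's rigidity question for minimal circle actions of every subgroup of $\Mod(\Sigma,p)$ that contains the stabilizer of a nonseparating curve of $\Sigma$, in genus at least four. This includes infinitely many subgroups of finite index. We also determine when rigidity holds for several marked points, and which surfaces of genus at least three, of finite or infinite type, have a mapping class group that acts on the circle with no point fixed by all Dehn twists.
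\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$, let $p\in\Sigma$, and let $\pi=\pi_1(\Sigma,p)$. The mapping class group $\Mod(\Sigma,p)$ acts on $\pi$ by automorphisms, and so it acts on the circle $\partial\pi$. We call this the \emph{Nielsen action}. The group $\pi$ sits in $\Mod(\Sigma,p)$ as the point-pushing subgroup, and it acts on $\partial\pi$ as a Fuchsian group.

Farb \cite[Question 6.2]{Farb} asked whether this is the only faithful action on the circle of $\Mod(\Sigma,p)$, or of a subgroup of finite index. Orbits can be blown up \cite{KKM}, so one has to work up to semi-conjugacy or with minimal actions. Mann and Wolff \cite{MW2} gave a positive answer for the whole group. Their argument depends on torsion, and they left the case of finite index subgroups open.

Our first result treats a large family of subgroups. Let $C\subset\Sigma$ be a nonempty multicurve with connected complement. Let $\Gamma_C\subset\Mod(\Sigma,p)$ be the preimage of the group of mapping classes of $\Sigma$ that are supported in $\Sigma\smallsetminus C$. Let $\pi_C$ be the normal closure of $\pi_1(\Sigma\smallsetminus C)$ in $\pi$.

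\begin{theorem}\label{thm:Farb}
Suppose that $\Sigma\smallsetminus C$ has genus at least $3$, and let $\Gamma$ be any subgroup of $\Mod(\Sigma,p)$ containing $\Gamma_C$. In every action of $\Gamma$ on the circle, either $\pi_C$ has a global fixed point, or the action is semi-conjugate to the Nielsen action. In particular, every faithful minimal action of $\Gamma$ is conjugate to the Nielsen action.
\end{theorem}

For $g\geq4$ this applies to the stabilizer of a primitive class in $H_1(\Sigma;\Z/m)$, for every $m$, and to all groups containing it. To our knowledge these are the first proper subgroups of finite index for which the question is answered. The first alternative does occur, because $\Gamma_C$ maps onto the free group $\pi/\pi_C$. We do not settle Farb's question for arbitrary subgroups of finite index, for instance for the principal congruence subgroups.

Theorem \ref{thm:Farb} is deduced from a statement about surfaces with boundary. We write $T_c$ for the Dehn twist about a curve or boundary component $c$.

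\begin{theorem}\label{thm:source}
Let $S$ be a compact connected oriented surface of genus at least $3$ with nonempty boundary. If $\Mod(S)$ acts on $\R$ without a global fixed point, then there is exactly one boundary component $p$ such that $T_p$ has no fixed point.
\end{theorem}

We call $p$ the \emph{source} of the action. Applied to the dynamical realization of a left order on $\Mod(S)$, the theorem says that exactly one boundary twist is cofinal. Hence the product of the boundary twists is cofinal in every left order. For one boundary component this is a theorem of Clay and Ghaswala \cite{CG}. Related results in low genus are in \cite{BCG}.

\subsection{Other surfaces}
Let $P\subset\Sigma$ be a nonempty finite set. Choose $p\in P$, and an \emph{order} $m_j\in\{1,2,\dots,\infty\}$ for each other point $j\in P$. Make $j$ a cone point of order $m_j$, where order $1$ means a regular point and order $\infty$ means a cusp. The pure mapping class group $\PMod(\Sigma,P)$ acts on the fundamental group of this orbifold, based at $p$, and hence on the circle at infinity of a hyperbolic structure of finite area. We call these the \emph{orbifold actions}. In Section \ref{sec:orders} we attach a source and orders to every nontrivial action of $\PMod(\Sigma,P)$ on the circle. For an orbifold action they are the given ones.

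\begin{theorem}\label{thm:marked}
Let $g\geq3$, and fix a source and orders. If all the orders are $1$ or $\infty$, then every action of $\PMod(\Sigma,P)$ on the circle with these invariants is semi-conjugate to the orbifold action. Otherwise, there is an action with these invariants that is not semi-conjugate to the orbifold action.
\end{theorem}

So the theorem of \cite{MW2} fails as soon as there are two marked points. We do not classify the actions that arise in the second case.

Calegari and Chen \cite{CC} proved the analogue of \cite{MW2} for the plane minus a Cantor set. In genus at least three, we can say which surfaces have such an action at all. We write $\Mod_c$ for the subgroup of compactly supported mapping classes.

\begin{theorem}\label{thm:big}
Let $F$ be a noncompact connected orientable surface without boundary, of finite or infinite type, and of genus at least $3$. Then $\Mod(F)$ has an action on the circle in which $\Mod_c(F)$ has no global fixed point if and only if $\Mod(F)$ fixes a planar end of $F$.
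\end{theorem}

\subsection{Outline}
Our method comes from the characterization of Fuchsian actions by Mann and Wolff \cite{MW1}. They twist along simple curves to find out where the fixed points of simple loops lie. They deduce that the Euler number is maximal on small subsurfaces, add up the contributions, and apply Matsumoto's theorem. In their setting the twists come from bending deformations of a rigid action. Here the twists belong to the acting group, and the new difficulty is to find out which point-pushing group is the Fuchsian one.

Section \ref{sec:prelim} collects background. The proof then has three steps.
\begin{enumerate}[1.]
\item We follow a fixed point of an arc stabilizer through a lantern relation, and this produces a source (Section \ref{sec:source}).
\item We compute the Euler numbers of pants next to the other boundary components. By studying the fixed points of simple loops, we show that a marked point of order one can be forgotten (Section \ref{sec:orders}).
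\item We compare the sources of the surfaces obtained by cutting $\Sigma$ on either side of $p$. This forces the Euler number of $\pi$ to be maximal (Section \ref{sec:max}).
\end{enumerate}
Section \ref{sec:other} completes the proofs of Theorems \ref{thm:marked} and \ref{thm:big}.

All actions preserve orientation, but conjugacies and semi-conjugacies are allowed to reverse it. Mapping classes of a compact surface fix its boundary pointwise.

\section{Preliminaries}\label{sec:prelim}

\subsection{Actions on the line and the circle}
The next two lemmas are classical; see \cite[Section 3.5]{DNR} and \cite[Section 5]{Ghys}.

\begin{lemma}\label{lem:line}
Let a finitely generated perfect group act on $\R$ without a global fixed point. Then there is a unique minimal closed invariant set $K$, and collapsing its gaps gives a minimal action on $\R$. The centralizer of this \emph{minimal quotient} is trivial or infinite cyclic, and it acts freely. In particular, a homeomorphism that commutes with the group either fixes $K$ pointwise or has no fixed point.
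\end{lemma}

\begin{lemma}\label{lem:circle}
Let a group act on $S^1$ without an invariant probability measure. Then it has a unique minimal set, and its minimal quotient has finite centralizer. In particular, any group that commutes with it has a finite orbit.
\end{lemma}

On an invariant measure's stabilizer the rotation number is a homomorphism. So a perfect group that acts on $S^1$ without a global fixed point has no invariant probability measure.

\subsection{Euler numbers}
We write $\tau$ for the translation number of a homeomorphism of $\R$ that commutes with $x\mapsto x+1$. It is invariant under conjugation, is additive on commuting elements, and vanishes exactly when there is a fixed point.

Let a surface group act on $\R/\Z$. Let $X$ be a pair of pants in the surface, with positively oriented boundary loops satisfying $a_1a_2a_3=1$. For any lifts $\tilde a_i$, the \emph{Euler number} of $X$ is
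\[ \eu(X)=\tau(\tilde a_1\tilde a_2\tilde a_3)-\tau(\tilde a_1)-\tau(\tilde a_2)-\tau(\tilde a_3). \]
It satisfies $|\eu(X)|\leq1$, and it vanishes if $\pi_1X$ preserves a probability measure. The Euler number of a subsurface is the sum over the pants of any pants decomposition. We use the following theorem of Matsumoto \cite{Mats}; see \cite[Section 4]{BIW} for surfaces with boundary.

\begin{theorem}\label{thm:Mats}
Let $Y$ be a compact surface with $\chi(Y)<0$, and let $\pi_1Y$ act on $S^1$ with Euler number $\pm\chi(Y)$. Then a continuous monotone map of degree $\pm1$ intertwines this action with the action given by a finite area hyperbolic structure on the interior of $Y$.
\end{theorem}

We then say that $Y$ is \emph{Fuchsian}. Essential subsurfaces of a Fuchsian surface are Fuchsian.

\subsection{Twists and pushes}
From now on $S$ is a compact connected oriented surface of genus $g\geq3$ with nonempty boundary. Collapsing the boundary components to points identifies $\Mod(S)$, modulo its boundary twists, with a group $\PMod(\Sigma,P)$. We use the same letter for a boundary component and for the corresponding point. We need three standard facts.
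\begin{enumerate}[(M1)]
\item The group $\Mod(S)$ is finitely generated and perfect \cite[Chapters 4 and 5]{FM}.
\item Take a compact surface of genus at least $2$, possibly with punctures, and a nonseparating properly embedded arc in it. The pure mapping class group is generated by twists about nonseparating curves that meet the arc at most once. Indeed, the generators of \cite[Corollary 4.16]{FM} can be put in this position.
\item If $S_1\subset S$ is a subsurface of genus $g$ with one boundary component, then $H_2(\Mod(S_1);\Z)\to H_2(\Mod(S);\Z)$ is an isomorphism \cite{Bol}.
\end{enumerate}

Fix $p\in P$. The \emph{pushing group} of $p$ is the normal subgroup
\[ D_p=\pi_1\bigl(\Sigma\smallsetminus(P\smallsetminus\{p\}),p\bigr) \]
of $\PMod(\Sigma,P)$. It is the kernel of the map that forgets $p$. Conjugation by a mapping class acts on $D_p$ as the induced automorphism.

Let $X$ be a pair of pants that contains $p$ and no other point of $P$, with boundary curves $\alpha_1,\alpha_2,\alpha_3$. Let $\beta_1,\beta_2,\beta_3$ be the interior curves of a lantern, with $\beta_i$ enclosing $\alpha_i$ and $p$. The elements $\hat a_i=T_{\beta_i}T_{\alpha_i}^{-1}$ of $\Mod(S)$ lift the three boundary loops of $X$, and the lantern relation says that $\hat a_1\hat a_2\hat a_3=T_p$. Suppose that $\Mod(S)$ acts on $\R$, commuting with $x\mapsto x+1$, and that $T_p$ acts as an integer translation. Then $D_p$ acts on $\R/\Z$. Up to a sign that depends only on conventions, and which we take to be $+$, we get
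\begin{equation}\label{eq:euler}
\eu(X)=\tau(T_p)-\sum_{i=1}^3\bigl(\tau(T_{\beta_i})-\tau(T_{\alpha_i})\bigr).
\end{equation}
If $\alpha_i$ is nonseparating, then so is $\beta_i$.

\subsection{Few boundary components}
The following argument is a version of the use of torsion in \cite{MW2}, which is based on \cite{LM}.

\begin{lemma}\label{lem:torsion}
If $|P|\leq3$, then every action of $\PMod(\Sigma,P)$ on $\R$ is trivial.
\end{lemma}

\begin{proof}
Realize $\Sigma$ as the Riemann surface $y^2=x^{2g+1}-1$, and let $f(x,y)=(\zeta x,y)$ with $\zeta=e^{2\pi i/(2g+1)}$. The map $f$ has three fixed points, and we choose $P$ among them. Having finite order, $f$ acts trivially on $\R$. The curve $a$ lying over the segment $[1,\zeta]$ meets $f(a)$ once, and $T_a$ and $T_{f(a)}$ act in the same way. All pairs of curves that meet once are equivalent under $\PMod(\Sigma,P)$. Hence the twists in a standard generating set all act in the same way. The image of the group is cyclic, so it is trivial by (M1).
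\end{proof}

The theorem of Mann and Wolff \cite[Theorem 1.1]{MW2} states that, for $g\geq3$, every nontrivial action of $\Mod(\Sigma,p)$ on $S^1$ is semi-conjugate to the Nielsen action. For $S_1$ as in (M3), the Nielsen action lifts to the \emph{Nielsen--Thurston action} of $\Mod(S_1)$ on $\R$; see \cite{SW}. There the boundary twist is the unit translation, and twists about nonseparating curves have fixed points.

\begin{proposition}\label{prop:lift}
\leavevmode
\begin{enumerate}[i)]
\item In every action of $\Mod(S)$ on $\R$, twists about nonseparating curves have fixed points.
\item Every action of $\Mod(S)$ on $\R/\Z$ has a unique lift to $\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H=\Mod(S_1)$, and let $T$ be its boundary twist. Every nonseparating twist is conjugate into $H$. So for i) we may assume that $H$ has no global fixed point, and pass to its minimal quotient. By Lemmas \ref{lem:line} and \ref{lem:torsion}, $T$ acts freely there. The action on $\R/\langle T\rangle$ is minimal, so it is the Nielsen action. A circle action of a perfect group has at most one lift to $\R$. Hence our action is the Nielsen--Thurston action, and i) follows.

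For ii), uniqueness follows from (M1). By (M1) and (M3), it suffices to show that the Euler class vanishes on $H$. This is clear if $H$ has a global fixed point. Otherwise $T$ has some finite order $k$ on the minimal quotient, by Lemma \ref{lem:circle}. Dividing by $T$ gives the Nielsen action. Since $H$ is perfect, this action has only one lift to the $k$-fold cover, namely the Nielsen--Thurston action modulo $T^k$. That action lifts to $\R$.
\end{proof}

\section{Step 1: Existence of a source}\label{sec:source}

We prove uniqueness first, since it is needed for existence.

\begin{lemma}\label{lem:unique}
Let $\Mod(S)$ act minimally on $\R$. Then at most one boundary twist acts nontrivially. If $T_p$ does, then it generates the centralizer of the action.
\end{lemma}

\begin{proof}
Suppose that $T_p$ acts nontrivially. By Lemma \ref{lem:line}, we may assume that the centralizer is generated by $x\mapsto x+1$. Then $T_p$ is a nonzero integer translation. Let $X$ be a pair of pants around $p$ with nonseparating boundary curves. By \eqref{eq:euler} and Proposition \ref{prop:lift}, we have $\eu(X)=\tau(T_p)$. So $\tau(T_p)=\pm1$, and the mapping classes supported in $X$ preserve no probability measure on $\R/\Z$.

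If a second twist $T_q$ acted nontrivially, the same would hold for a pair of pants $X'$ around $q$. We can choose $X$ and $X'$ to be disjoint, and then the two groups commute. This contradicts Lemma \ref{lem:circle}.
\end{proof}

Let $A$ be an embedded arc joining two distinct boundary components $i$ and $j$. A neighborhood of $i\cup A\cup j$ is a pair of pants. We denote its third boundary curve by $z=z(i,j)$ and its complement by $S_A$. The surface $S_A$ has genus $g$, and it has one boundary component fewer than $S$. Any two arcs from $i$ to $j$ are equivalent under $\Mod(S)$.

\begin{lemma}\label{lem:arc}
Let $\Mod(S)$ act on $\R$ without a global fixed point. If $\Mod(S_A)$ fixes a point $x$, then $T_iT_j(x)\neq x$.
\end{lemma}

\begin{proof}
Consider the nonseparating curves $\sigma$ that meet $A$ exactly once. By the change of coordinates principle they form one orbit under the stabilizer of $A$. Boundary twists act trivially on curves, so they form one orbit under $\Mod(S_A)$. Therefore the points $T_\sigma(x)$ all lie on the same side of $x$, or they all equal $x$. The second case would make $x$ a global fixed point, by (M2). So we may assume that $T_\sigma(x)>x$ for every such $\sigma$.

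Choose a four-holed sphere containing $A$, bounded by $i$, $j$ and two nonseparating curves $\alpha,\beta$. Its lantern relation can be written
\[ T_iT_j=T_zT_\sigma T_{\sigma'}T_\alpha^{-1}T_\beta^{-1}, \]
where $\sigma$ and $\sigma'$ are nonseparating and meet $A$ once. The twists $T_z$, $T_\alpha$ and $T_\beta$ lie in $\Mod(S_A)$, so they fix $x$. Hence $T_iT_j(x)>x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:source}]
By Lemma \ref{lem:line}, a boundary twist has no fixed point exactly when it acts nontrivially on the minimal quotient. So uniqueness follows from Lemma \ref{lem:unique}. For existence we use induction on the number $b$ of boundary components. The case $b\leq3$ follows from Lemma \ref{lem:torsion}.

Let $b\geq4$. Assume that the action is minimal, and choose $i$, $j$ and $A$ as above. If $\Mod(S_A)$ has a global fixed point, then $T_i$ or $T_j$ acts nontrivially, by Lemma \ref{lem:arc}. Otherwise, by induction, some boundary twist of $S_A$ has no fixed point. We are done unless it is $T_z$.

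In that case, choose a curve $k\subset S_A$ that cuts off a planar subsurface containing all the boundary components other than $z$. Let $S'\subset S$ be the subsurface of genus $g$ bounded by $i$, $j$ and $k$. The group $\Mod(S')$ contains $T_z$, so it has no global fixed point. By the case $b=3$, one of $T_i$, $T_j$, $T_k$ has no fixed point. It is not $T_k$, by uniqueness applied to the subsurface bounded by $z$ and $k$. So it is $T_i$ or $T_j$.
\end{proof}

\section{Step 2: The other marked points}\label{sec:orders}

An action of $\Mod(S)$ on $\R$ is \emph{normalized} if it is minimal and its source twist $T_p$ is the unit translation. Every minimal quotient can be normalized by a conjugacy. The other boundary twists then act trivially, so $\PMod(\Sigma,P)$ acts minimally on $\R/\Z$.

Conversely, take a nontrivial action of $\PMod(\Sigma,P)$ on the circle. It has no global fixed point. Otherwise it would act on some interval without a fixed point and without a source, contrary to Theorem \ref{thm:source}. Pass to the minimal quotient and lift it to $\Mod(S)$, by Proposition \ref{prop:lift}. The source twist is an integer translation, and it generates the centralizer. So the lift is normalized, up to orientation.

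Throughout this section we fix a normalized action with source $p$.

\subsection{Orders}
\begin{lemma}\label{lem:order}
Let $j\neq p$ and $z=z(p,j)$. Then $\tau(T_z)=1/m_j$ for some $m_j\in\{1,2,\dots,\infty\}$. For the action of $D_p$ on $\R/\Z$:
\begin{enumerate}[i)]
\item a pair of pants bounded by three nonseparating curves has Euler number $1$;
\item a pair of pants bounded by $j$ and two nonseparating curves has Euler number $1-1/m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Formula \eqref{eq:euler} and Proposition \ref{prop:lift} give i). They also give the value $1-\tau(T_z)$ in ii), so $\tau(T_z)\geq0$.

If $\Mod(S_A)$ has a global fixed point, then $\tau(T_z)=0$. Otherwise it has a source. This must be $z$, because its other boundary twists act trivially. By Lemma \ref{lem:unique}, $T_z$ generates the centralizer of the minimal quotient of $\Mod(S_A)$. The unit translation belongs to this centralizer, so it equals $T_z^m$ there for some $m\neq0$. Thus $\tau(T_z)=1/m$, and $m>0$.
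\end{proof}

\begin{definition}
The number $m_j$ is the \emph{order} of $j$.
\end{definition}

In an orbifold action, $D_p$ acts as the Fuchsian group of the orbifold, and the Euler number of a pair of pants is its area divided by $2\pi$. By Lemma \ref{lem:order}, the source and orders are the ones used to define the action.

\begin{corollary}\label{cor:tori}
A twice-holed torus in $\Sigma\smallsetminus(P\smallsetminus\{p\})$ whose boundary curves are nonseparating is Fuchsian for $D_p$. So is every one-holed torus.
\end{corollary}

\begin{proof}
The first surface is a union of two pants as in Lemma \ref{lem:order}\,i). The second is contained in a surface of the first kind.
\end{proof}

\subsection{Fixed points of simple loops}
Let $a\in D_p$ be a nonseparating simple loop based at $p$. A simple loop $b$ is \emph{dual} to $a$ if it meets $a$ only at $p$, leaves on the left of $a$, and returns on the right. Let $a^+$ be the closed curve obtained by pushing $a$ off to its left.

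\begin{lemma}\label{lem:gap}
There is a component $J(a)$ of $S^1\smallsetminus\Fix(a)$ that contains $b\,\Fix(a)$ for every dual $b$. Moreover:
\begin{enumerate}[i)]
\item $J(f(a))=f(J(a))$ for all $f\in\PMod(\Sigma,P)$;
\item $J(a)$ is a component of $S^1\smallsetminus\Fix(T_{a^+})$;
\item if $a$ and a dual of $a$ lie in a Fuchsian subsurface, and $h$ is the map given by Theorem \ref{thm:Mats}, then $J(a)$ is the preimage under $h$ of the open arc to the left of the axis of $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the situation of iii), the preimage of the open arc is an $a$-invariant interval on which $a$ has no fixed point. So it is a component of $S^1\smallsetminus\Fix(a)$. It contains $b\,\Fix(a)$ for every dual $b$ in the subsurface. By Corollary \ref{cor:tori}, each dual $b$ therefore determines a component $J_b$. Two duals that lie with $a$ in a Fuchsian subsurface determine the same component.

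Fix $b$. The stabilizer of the based loop $a$ is the image of the mapping class group of the complement of an annulus around $a$, and it acts transitively on duals. By (M2) it is generated by twists $T_\delta$, where $\delta$ is nonseparating in the complement of $a$ and meets $b$ at most once. If $\delta$ meets $b$, then $a\cup b\cup\delta$ fills a twice-holed torus with nonseparating boundary curves, and this is Fuchsian. So in all cases $T_\delta(J_b)=J_{T_\delta(b)}=J_b$. It follows that $J_b$ does not depend on $b$. This proves the first statement, i) and iii).

The twist $T=T_{a^+}$ commutes with $a$, preserves $J(a)$, and satisfies $TbT^{-1}=a^{\pm1}b$. Hence
\[ T^n\bigl(b\,\Fix(a)\bigr)=a^{\pm n}b\,\Fix(a), \]
and these sets tend to an end of $J(a)$. If $T$ fixed a point $y\in J(a)$, it would fix every $a^k(y)$. Its orbits in $J(a)$ would then be relatively compact in $J(a)$. So $T$ has no fixed point in $J(a)$, which proves ii).
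\end{proof}

\begin{proposition}\label{prop:forget}
If $m_j=1$, then the pushing group $D_j$ acts trivially on $\R/\Z$.
\end{proposition}

\begin{proof}
Choose nonseparating simple loops $a$ and $a'$ at $p$ that bound a bigon, with $a'$ to the right of $a$, such that $j$ is the only other marked point in the bigon. Let $A$ be an arc from $p$ to $j$ in the bigon, and let $z=z(p,j)$. The twist $T_z$ pushes $p$ around $j$. So $a'$ is the product of $a$ and $T_z^{\pm1}$, in some order. Put $J=J(a)$ and $T=T_{a^+}$. The twist $T$ commutes with $T_z$ and fixes both loops $a$ and $a'$. We will show that $J(a')=J$.

Since $m_j=1$, the group $\Mod(S_A)$ has no global fixed point, and $T_z$ fixes its minimal set $K\subset\R/\Z$ pointwise. We claim that $J$ meets $K$. By (M2), $\Mod(S_A)$ is generated by twists $T_\delta$ with $\delta$ meeting $a$ at most once. If $\delta$ misses $a$, then $T_\delta(J)=J$. If it meets $a$, then $a$ and $T_\delta(a)$ have crossing axes in a Fuchsian torus, and $T_\delta(J)$ meets $J$ by Lemma \ref{lem:gap}\,iii). So the union of the translates of $J$ under $\Mod(S_A)$ is connected, open and invariant. As there is no global fixed point, it is the whole circle. This proves the claim.

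Thus $T_z$ fixes a point of $J$. It commutes with $T$, so it preserves $J$, by Lemma \ref{lem:gap}\,ii). Hence $a'$ preserves $J$.

Choose a loop $b$ that is dual to both $a$ and $a'$. In each of the two Fuchsian tori, the same endpoint of $J(b)$ is sent to the attracting point of $b$. This endpoint lies in both $J(a)$ and $J(a')$. As $a'$ fixes the endpoints of $J$, we get $J(a')\subset J$. Finally, $T$ preserves $J(a')$ and has no fixed point in $J$. So $J(a')=J$.

The group $D_j$ is generated by pushes along loops disjoint from $a$, together with the push $u$ along one loop that crosses $a$ once. The former fix $a$. For the latter, let $j$ travel to the left side of $a$ without meeting it, and then cross $a$ to return to its place. This gives $u(a)=a'$. By Lemma \ref{lem:gap}\,i), $D_j$ preserves $J$, so it has a global fixed point. It is normal and the action is minimal, so it acts trivially.
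\end{proof}

\section{Step 3: The Euler number of the closed surface}\label{sec:max}

We will use the following remark. A surface of genus at least $2$ has a pants decomposition in which all interior curves are nonseparating and each pair of pants contains at most one boundary component. By Lemma \ref{lem:order}, if all orders are $\infty$ then every pair of pants in such a decomposition has Euler number $1$.

\begin{proof}[Proof of Theorem \ref{thm:Farb}]
Consider the multicurves in $\Sigma\smallsetminus\{p\}$ that are isotopic to $C$ in $\Sigma$. They are the vertices of the tree dual to $C$, and $\pi$ permutes them transitively. For such a multicurve $v$, let $S_v$ be the surface obtained by cutting $\Sigma$ along $v$ and removing a disc around $p$. Its boundary components other than $p$ are labelled by the sides of the curves of $C$.

There is a natural homomorphism $\Mod(S_v)\to\Gamma_C$. It kills $T_p$, and it sends the twists about the two sides of a curve to the same element. Its image contains the pushing group $G_v=\pi_1(\Sigma\smallsetminus v,p)$. The groups $G_v$ generate $\pi_C$. Lift the action of each $\Mod(S_v)$ to $\R$, by Proposition \ref{prop:lift}.

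Let $q\neq p$ be a boundary component of $S_v$, and let $A$ be an arc from $p$ to $q$. Sliding the corresponding curve of $v$ across $p$, along $A$, gives an adjacent vertex $w$. The subsurface $S_A$ lies in both $S_v$ and $S_w$, and the curve $z=z(p,q)$ is the boundary component of $S_w$ with label $q$. By uniqueness of lifts, the two lifted actions agree on $\Mod(S_A)$. An element of $\pi$ carries $S_v$ to $S_w$ and respects the labels. Therefore, in the action of $\Mod(S_v)$,
\begin{equation}\label{eq:key}
\tau(T_{z(p,q)})=\tau(T_q)\qquad\text{for all } q\neq p.
\end{equation}
There are three cases.

\emph{Case 1: $\Mod(S_v)$ has a global fixed point in the circle.} Suppose that it acts nontrivially, and take a component of the complement of its fixed set. On this interval $T_p$ is trivial and the other boundary twists are equal in pairs. This contradicts Theorem \ref{thm:source}. So every $G_v$ acts trivially, and so does $\pi_C$.

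\emph{Case 2: the source is some $q\neq p$.} By \eqref{eq:key}, the point $p$ has order $1$ in the normalized action of $\Mod(S_v)$. By Proposition \ref{prop:forget}, a push of $p$ along a nonseparating simple loop acts on the minimal quotient of $\R$ as a power of $T_q$. Written as a product of two commuting nonseparating twists, it has translation number $0$. So it acts trivially. These loops generate $G_v$. Hence $G_v$ fixes pointwise the minimal set $K_v\subset S^1$ of $\Mod(S_v)$, and this holds for every $v$.

Let $v$ and $w$ be any two adjacent vertices, with common subsurface $S_A$. The image of $\Mod(S_v)$ is generated by $G_v$ and the image of $\Mod(S_A)$. So $K_v$ is a minimal set of $\Mod(S_A)$, and likewise so is $K_w$. An infinite minimal set is unique, so $K_v=K_w$. Thus $K_v$ does not depend on $v$, and $\pi_C$ fixes it pointwise.

\emph{Case 3: the source is $p$.} The twist $T_p$ acts trivially on the circle and generates the centralizer of the minimal quotient. So we may assume that it is the unit translation. For $q\neq p$ we have $\tau(T_q)=0$, and \eqref{eq:key} shows that all orders are $\infty$. By the remark above, $\Sigma\smallsetminus v$ is a union of $2g-2$ pairs of pants, each of Euler number $1$. So $\pi$ has Euler number $2g-2$, and it is Fuchsian by Theorem \ref{thm:Mats}.

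As $\pi$ is normal in $\Gamma$, its minimal set is $\Gamma$-invariant. After collapsing the gaps, $\pi$ acts as on $\partial\pi$. Each $f\in\Gamma$ must send the attracting point of $\gamma\in\pi$ to that of $f(\gamma)$. These points are dense, so $\Gamma$ acts by the Nielsen action.

Finally, suppose that $\Gamma$ acts faithfully and minimally. The union of the finite orbits of $\pi$ is closed and $\Gamma$-invariant. If it were nonempty it would be the whole circle, and $\pi$ would act through a finite group. So $\pi$ has a unique minimal set, which is $\Gamma$-invariant and hence is the whole circle. The fixed set of $\pi_C$ is $\pi$-invariant and proper, so it is empty. Thus we are in Case 3.
\end{proof}

\section{Several marked points, and surfaces of infinite type}\label{sec:other}

\begin{proof}[Proof of Theorem \ref{thm:marked}]
Suppose that all orders are $1$ or $\infty$, and pass to the normalized action. By Proposition \ref{prop:forget}, the action factors through the map that forgets the points of order $1$. By uniqueness of lifts, the source and the remaining orders are unchanged. So we may assume that all orders are $\infty$. By the remark at the start of Section \ref{sec:max}, $D_p$ has maximal Euler number, and so it is Fuchsian. As in Case 3 above, this determines the action of the whole group.

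Now suppose that $m=m_j$ satisfies $2\leq m<\infty$ for some $j$. We use the familiar device of lifting mapping classes to a characteristic cover; compare \cite{IM}. Let $\hat\Sigma\to\Sigma$ be the mod $2$ homology cover, and let $p_1,\dots,p_d$ be the preimages of $p$. Make $\hat\Sigma$ an orbifold $O$ as follows. Each preimage of a point $i\neq p$ of $P$ has order $m_i$, the points $p_2,\dots,p_d$ are cusps, and $p_1$ is a regular base point. Every element of $\PMod(\Sigma,P)$ has a unique lift that fixes $p_1$. This gives an action $\hat\rho$ on the circle at infinity of $O$.

We first compute the invariants of $\hat\rho$. The Nielsen--Thurston construction lifts $\hat\rho$ to $\R$, and there $T_p$ acts as the boundary twist at $p_1$, which is the unit translation. So the source is $p$. For $i\neq p$, the twist about $z=z(p,i)$ lifts to the product of the twists about disjoint curves $z_1,\dots,z_d$, where $z_l$ encloses $p_l$ and a preimage of $i$. The twist about $z_1$ has translation number $1/m_i$. For $l\geq2$ the twist about $z_l$ has a fixed point, since otherwise the genus side of $z_l$ would have two sources. So the order of $i$ is $m_i$.

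Take $z=z(p,j)$, defined by an arc $A$. In the orbifold action, $T_z^m$ is trivial. So it suffices to show that $\hat\rho(T_z^m)$ moves a point of the minimal set $\Lambda$ of $\hat\rho$.

Let $\alpha$ be a nonseparating curve that meets $A$ once. The twist $T_\alpha$ has a fixed point, and it acts nontrivially on $\Lambda$ since it normally generates the group. So $T_\alpha^2$ acts nontrivially on $\Lambda$ too. It lifts to the multitwist about the preimage of $\alpha$. Under iteration of this multitwist, each point of the circle that is not fixed converges to an endpoint of a lift of a component of the preimage. So $\Lambda$ contains such an endpoint, for some component $\hat\alpha$. An automorphism that fixes this endpoint preserves the conjugacy class of $\hat\alpha$ in the fundamental group of $O$. It therefore preserves the isotopy class of $\hat\alpha$ in $O$.

The curve $\hat\alpha$ covers $\alpha$ twice, so it meets two lifts of $A$, once each. At least one of these joins a cusp $p_l$, with $l\geq2$, to a cone point. Hence $\hat\alpha$ intersects $z_l$ essentially. Once $p_1$ is forgotten, $T_z^m$ acts on $O$ as $T_{z_2}^m\cdots T_{z_d}^m$, and this multitwist changes the isotopy class of $\hat\alpha$. So $\hat\rho(T_z^m)$ moves a point of $\Lambda$.
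\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Suppose that $\Mod(F)$ fixes a planar end $x$. Filling in all the planar ends gives a surface $\hat F$ with a marked point $x$, and a homomorphism $\Mod(F)\to\Mod(\hat F,x)$. The latter group acts on the circle at infinity of the universal cover of $\hat F$; see \cite{CaCo} for surfaces of infinite type. Pushing a disc around $x$ along a loop is compactly supported in $F$, and it acts as the corresponding deck transformation. So $\Mod_c(F)$ has no global fixed point.

Conversely, take an action in which $\Mod_c(F)$ has no global fixed point. Exhaust $F$ by compact connected subsurfaces $S_n$ of genus at least $3$, such that each complementary component is unbounded and has connected boundary. The fixed sets of the groups $\Mod(S_n)$ are nested and compact, with empty intersection. So we may assume that they are all empty. By Proposition \ref{prop:lift}, these actions have compatible lifts to $\R$. Let $p_n$ be the source of $\Mod(S_n)$, and let $V_n$ be the complementary component bounded by $p_n$.

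Let $N>n$. The curve $p_n$ cuts $S_N$ into $Y=S_N\cap\overline{V_n}$ and a subsurface $X\supset S_n$. Since $T_{p_n}$ has no fixed point, $p_n$ is the source of $\Mod(X)$. By uniqueness, $p_N$ is not a boundary component of $X$. So $V_N\subset V_n$.

Suppose that $Y$ contains a one-holed torus. By Corollary \ref{cor:tori}, pushing $p_N$ around this torus gives a group with no invariant probability measure. This group commutes with $\Mod(X)$, which has none either. That contradicts Lemma \ref{lem:circle}. So $Y$ is planar for every $N$, and the sets $V_n$ define a planar end $x$.

Any two exhaustions have subsequences that interleave, so $x$ does not depend on the exhaustion. For $f\in\Mod(F)$, the source of $\Mod(f(S_n))$ is $f(p_n)$, by conjugation. Hence $f(x)=x$.
\end{proof}

\end{document}
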